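\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bbl}{\mathbb{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\SQ}{\mathbf{SQ}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BDY}{\mathbf{BDY}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\dpr}[1]{\langle #1\rangle}
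\newcommand{\ddpr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title[BD-Young measures via periodization]{An elementary proof of the
characterization of BD-Young measures via periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De~Philippis and
Rindler that characterizes the generalized Young measures generated by
symmetric derivatives of functions of bounded deformation (BD). Earlier proofs
rely on the singular structure theorem in BD, the analogue of Alberti's
rank-one theorem. We replace it by a single inequality, obtained by wrapping a
cut-off of the deformation around a torus and using the convergence of Riemann
sums. The proof needs no tangent Young measures, rigidity results or singular
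integrals, and it allows concentration on the boundary.

\medskip
\noindent\textsc{MSC (2020):} 49J45 (primary); 28B05, 46G10.

\noindent\textsc{Keywords:} Generalized Young measures, bounded deformation,
symmetric-quasiconvexity, periodization.
\end{abstract}

\maketitle

\section{Introduction}

A bounded sequence in $L^1$ may oscillate and it may concentrate. The
generalized Young measures of DiPerna \& Majda~\cite{DM} and Alibert \&
Bouchitt\'e~\cite{AB} record both effects. If the sequence consists of
derivatives, only some of these measures can occur, and one would like to know
which ones.

For classical Young measures generated by gradients, Kinderlehrer \&
Pedregal~\cite{KP1,KP2} showed that the answer is given by Jensen's inequality
for quasiconvex functions. Kristensen \& Rindler~\cite{KRi} extended this to
BV (see also~\cite{R14,KK}), using Alberti's rank-one theorem~\cite{Al}. The
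case of BD was settled by De~Philippis \& Rindler~\cite{DR17}. Their proof uses
their structure theorem~\cite{DR16}, by which the polar of the singular part of
a symmetric derivative has the form $a\odot b:=(a\otimes b+b\otimes a)/2$, and
they left open whether this can be avoided. Arroyo-Rabasa~\cite{AR} and
Kristensen \& Rai\c{t}\u{a}~\cite{KRa} then treated all operators of constant
rank. The proof in~\cite{KRa}, recently streamlined by Scalabrino~\cite{Sc}, is
the shortest that we know of. These works also rely on the structure theorem.
Here we give a proof for BD that does not, and that shortens the remaining
steps as well.

We first fix the notation for the statement; details are in
Section~\ref{sc:setup}. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain
and let $V:=\R^{d\times d}_{\mathrm{sym}}$. A generalized Young measure
$\nu\in\Ybf(\Omega;V)$ is a triple $(\nu_x,\lambda_\nu,\nu_x^\infty)$. We write
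$\lambda_\nu=\lambda_\nu^a\Lcal^d+\lambda_\nu^s$ for the Lebesgue decomposition
of its concentration measure. Its barycenter is the measure
\[
  [\nu]:=\dpr{\id,\nu_x}\,\Lcal^d\res\Omega+\dpr{\id,\nu_x^\infty}\,\lambda_\nu
  \qquad\text{on }\cl\Omega .
\]
We write $\nu\in\BDY(\Omega)$ if $\nu$ is generated by the symmetric
derivatives $Eu_j$ of a sequence $(u_j)\subset\BD(\Omega)$. Finally, $\SQ$
denotes the class of continuous symmetric-quasiconvex functions
$h\colon V\to\R$ with $|h(A)|\le C(1+|A|)$ for some $C$, and
\[
  h^\#(A):=\limsup_{A'\to A,\ t\to\infty}\frac{h(tA')}{t}.
\]
The characterization is expressed by the Jensen-type inequality
\begin{equation}\label{eq:J}
  h\bigl(\dpr{\id,\nu_x}+\lambda_\nu^a(x)\dpr{\id,\nu_x^\infty}\bigr)
  \le\dpr{h,\nu_x}+\lambda_\nu^a(x)\dpr{h^\#,\nu_x^\infty}.
\end{equation}

\begin{theorem}[De Philippis--Rindler]\label{thm:main}
Let $\nu\in\Ybf(\Omega;V)$.
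\begin{itemize}
\item[(i)] If $\nu\in\BDY(\Omega)$, then $[\nu]\res\Omega=Eu$ for some
$u\in\BD(\Omega)$, and for $\Lcal^d$-almost every $x\in\Omega$
inequality~\eqref{eq:J} holds for all $h\in\SQ$.
\item[(ii)] If $[\nu]=Eu$ for some $u\in\BD(\Omega)$, and for each $h\in\SQ$
inequality~\eqref{eq:J} holds at $\Lcal^d$-almost every $x\in\Omega$, then
$\nu\in\BDY(\Omega)$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.1]{DR17} with the role of the boundary made explicit.
In~(ii) the measure $Eu$ is extended by zero to $\cl\Omega$, and
$\lambda_\nu(\partial\Omega)>0$ is allowed. The two parts form an equivalence
whenever $[\nu]$ does not charge $\partial\Omega$. Without this proviso the
equivalence is false under either reading of the barycenter condition, see
Remark~\ref{rem:boundary}.

Our proof starts from the observation that only one property of the polar $P$
of the singular part $E^su$ is needed, namely
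\begin{equation}\label{eq:key}
  h(A+tP)\le h(A)+t\,h^\#(P)\qquad\text{for all }h\in\SQ,\ A\in V,\ t\ge0 .
\end{equation}
For $P=a\odot b$ this follows from convexity along lines, so~\eqref{eq:key} is
a consequence of the structure theorem. But it can also be read off from
quasiconvexity directly. We cut off $u$, dilate it by a large factor, and wrap
it around the unit torus. The absolutely continuous part of the symmetric
derivative, \emph{including the error caused by the cut-off}, becomes a Riemann
sum and converges strongly to a constant. The singular part stays singular and
keeps its direction. In the limit, the quasiconvexity inequality for these
periodic maps is~\eqref{eq:key}; see Proposition~\ref{prop:key}.

With~\eqref{eq:key} in hand, the singular part of $\nu$ can be mollified
without destroying~\eqref{eq:J}. This reduces~(ii) to the case
$\lambda_\nu^s=0$, which follows from a separation argument in finite
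dimensions. Part~(i), originally due to Rindler~\cite{R11}, is proved by one
cut-off and differentiation of measures. Apart from standard measure theory,
the only result we quote is the compactness theorem in BD.

Several ingredients are borrowed. The separation argument goes back
to~\cite{KP1,KP2}. The plan of treating homogeneous measures first and then
mollifying the singular part is that of~\cite{KRa}, and averaging over grid
cubes in place of a Lusin approximation appears in~\cite{Sc}.
Lemma~\ref{lem:KK} and the iteration that proves it are adapted from Kirchheim
\& Kristensen~\cite{KK}. The closest precursor of Proposition~\ref{prop:key} is
the work of Arroyo-Rabasa \& Aussedat~\cite{AA}. They show that an inequality
of the form~\eqref{eq:key} characterizes the wave cone, and they reprove the
structure theorem for constant-rank operators by testing quasiconvexity on
periodic fields, with special integrands constructed from a weak-$L^1$
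estimate. For another recent proof of the structure theorem see~\cite{GR}. Thus
we do not claim~\eqref{eq:key} as a new statement. Our contribution is its
derivation by Riemann sums and the resulting proof of Theorem~\ref{thm:main},
in which the form of $P$ never has to be identified.

\section{Setup and preliminary results}\label{sc:setup}

We identify an integrable function $w$, or a constant matrix, with the measure
$w\Lcal^d$, and we write $\|\mu\|$ for the total variation norm of a measure.
Cubes are open and parallel to the axes. Maps in $W_0^{1,\infty}(D;\R^d)$ are
extended by zero outside $D$. We fix a standard mollifier $\rho_\eps$ that is
positive exactly on $B_\eps(0)$. The Lebesgue--Besicovitch differentiation
theorem is used in the form of \cite[Theorem~2.22 and Corollary~2.23]{AFP}.

\subsection{Functions of bounded deformation}

A map $u\in L^1(\Omega;\R^d)$ belongs to $\BD(\Omega)$ if
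$Eu:=(Du+Du^T)/2$ is a finite measure. Its Lebesgue decomposition is written
$Eu=\Ecal u\,\Lcal^d+E^su$. For $\eta\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:product}
  E(\eta u)=\eta\,Eu+u\odot\nabla\eta,\qquad\text{and so}\qquad
  E^s(\eta u)=\eta\,E^su .
\end{equation}
The compactness theorem in BD \cite[Chapter~II]{Te} says the following. If
$\sup_j\|Eu_j\|<\infty$, then there are affine maps $r_j$ with $Er_j=0$ such
that a subsequence of $(u_j+r_j)$ converges in $L^1(\Omega;\R^d)$ to some
$u\in\BD(\Omega)$.

\subsection{Symmetric-quasiconvexity}

A continuous function $h\colon V\to\R$ is \textbf{symmetric-quasiconvex} if
\[
  h(A)\le\fint_D h(A+\Ecal\psi)\dd x
\]
for all $A\in V$, all bounded Lipschitz domains $D$ and all
$\psi\in W_0^{1,\infty}(D;\R^d)$. We call $h$ \textbf{separately convex} if it
is convex along every line parallel to one of the \textbf{basis matrices}
$e_i\odot e_j$, $i\le j$.

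If $h$ is $L$-Lipschitz, then $h^\#(A)=\limsup_{t\to\infty}h(tA)/t$. This
function is $L$-Lipschitz and positively $1$-homogeneous, and it does not
change when $h$ is replaced by a translate $h(\cdot+Z)$. For a $V$-valued
measure $\mu=\mu^a\Lcal^d+\mu^s$ we define the signed measure
\[
  h(\mu):=h(\mu^a)\,\Lcal^d
  +h^\#\Bigl(\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Bigr)|\mu^s| .
\]
By homogeneity, $|\mu^s|$ can be replaced here by any larger measure. Hence
\begin{equation}\label{eq:lip}
  |h(\mu)-h(\mu')|\le L\,|\mu-\mu'| .
\end{equation}

The next two lemmas are well known (cf.~\cite{Da,KRa}); we include their
proofs.

\begin{lemma}\label{lem:qc}
Every $h\in\SQ$ is separately convex and Lipschitz. Moreover,
\begin{equation}\label{eq:qc}
  h(A)\,|D|\le\int_D h(A+E\psi)\qquad\text{for all }A\in V
\end{equation}
if $D$ is a torus $\R^d/\ell\Z^d$ and $\psi\in\BD(D)$, or if $D$ is a ball and
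$\psi\in\BD(D)$ has compact support in $D$.
\end{lemma}

\begin{proof}
\step{Step~1.}
Let $\psi$ be Lipschitz and $\ell\Z^d$-periodic. Test quasiconvexity on
$D_n:=(0,n\ell)^d$ with $\min\{1,\operatorname{dist}(\cdot,\partial D_n)\}\psi$
and let $n\to\infty$. This gives~\eqref{eq:qc} for $\psi$. Choosing
$\psi(x)=s(x_j)e_i$, where $s$ is a periodic function with two slopes, we find
that $h$ is convex in the direction $e_i\odot e_j$. So if $Z$ is a real
multiple of a basis matrix, then
\begin{equation}\label{eq:slope}
  h(A+Z)-h(A)\le\lim_{t\to\infty}\frac{h(A+tZ)-h(A)}{t}\le C|Z| .
\end{equation}
Therefore $h$ is Lipschitz.

\step{Step~2.}
Let $D$ be a torus. Since Step~1 applies to $\rho_\eps*\psi$, it suffices to
show that
\[
  \limsup_{\eps\downarrow0}\int_D h(\rho_\eps*\mu)\dd x\le\int_D h(\mu)
\]
for every finite $V$-valued measure $\mu$ on $D$. By~\eqref{eq:lip} we need
only consider a norm-dense set of measures. So let
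$\mu=w+\sum_{i=1}^nP_i\mu_i$, where $w$ is continuous, $P_i\in V$, and the
$\mu_i\ge0$ are supported in pairwise disjoint compact Lebesgue null sets. For
small $\eps$ the $\eps$-neighborhoods of these sets are disjoint, and their
volumes tend to zero. Outside them, $\rho_\eps*\mu=\rho_\eps*w$, which
converges uniformly to $w$. In the $i$th neighborhood we have, for any
$\delta>0$,
\[
  h(\rho_\eps*\mu)\le C_\delta+\bigl(h^\#(P_i)+\delta\bigr)\,\rho_\eps*\mu_i
\]
with $C_\delta$ independent of $\eps$. Integrate, and let first
$\eps\downarrow0$ and then $\delta\downarrow0$.

If $D$ is a ball, embed it in a large torus, apply~\eqref{eq:qc} there, and
subtract the contribution of the complement of $D$ from both sides.
\end{proof}

\begin{lemma}\label{lem:env}
For an $L$-Lipschitz function $g\colon V\to\R$ and a cube $Q$ let
\[
  \hat g(A):=\inf\Bigl\{\fint_Q g(A+\Ecal\phi)\dd x\ :\
  \phi\in W_0^{1,\infty}(Q;\R^d)\Bigr\}.
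\]
Then $\hat g\le g$, and if $\hat g$ is finite at one point, then
$\hat g\in\SQ$.
\end{lemma}

\begin{proof}
Taking $\phi=0$ gives $\hat g\le g$. By scaling, $\hat g$ does not depend on
$Q$. An infimum of $L$-Lipschitz functions that is finite at one point is
finite and $L$-Lipschitz everywhere. Since test maps can be extended by zero,
it suffices to verify quasiconvexity on cubes. Let
$\psi\in W_0^{1,\infty}(Q;\R^d)$ and $w:=A+\Ecal\psi$. Divide $Q$ into $k^d$
congruent cubes $Q_i$, let $w_i$ be the mean of $w$ on $Q_i$, and choose
$\phi_i\in W_0^{1,\infty}(Q_i;\R^d)$ with
$\fint_{Q_i}g(w_i+\Ecal\phi_i)\dd x\le\hat g(w_i)+1/k$. Using
$\psi+\sum_i\phi_i$ as a competitor for $\hat g(A)$, we get
\[
  \hat g(A)|Q|\le\sum_i\int_{Q_i}g(w+\Ecal\phi_i)\dd x
  \le\int_Q\hat g(w)\dd x+\frac{|Q|}{k}+2L\sum_i\int_{Q_i}|w-w_i|\dd x .
\]
The last two terms vanish as $k\to\infty$.
\end{proof}

\subsection{Generalized Young measures}

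We use the framework of~\cite{AB,KRi}. Let $\Bbl$ be the open unit ball of $V$.
The space $\Ebf$ consists of all $f\in C(\cl\Omega\times V)$ for which
\[
  Rf(x,Z):=(1-|Z|)\,f\Bigl(x,\frac{Z}{1-|Z|}\Bigr),\qquad Z\in\Bbl,
\]
extends continuously to $\cl\Omega\times\cl\Bbl$. Equivalently, the finite
limit $f^\infty(x,A):=\lim f(x',tA')/t$, as $x'\to x$, $A'\to A$,
$t\to\infty$, exists for all $(x,A)$.

A \textbf{Young measure} $\nu\in\Ybf(\Omega;V)$ consists of a finite positive
measure $\lambda_\nu$ on $\cl\Omega$, an $\Lcal^d$-measurable family
$(\nu_x)_{x\in\Omega}$ of probability measures on $V$ with
$\int_\Omega\dpr{|\cdot|,\nu_x}\dd x<\infty$, and a $\lambda_\nu$-measurable
family $(\nu_x^\infty)_{x\in\cl\Omega}$ of probability measures on
$\partial\Bbl$. It is identified with the functional
\[
  \ddpr{f,\nu}:=\int_\Omega\dpr{f(x,\cdot),\nu_x}\dd x
  +\int_{\cl\Omega}\dpr{f^\infty(x,\cdot),\nu_x^\infty}\dd\lambda_\nu(x),
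  \qquad f\in\Ebf .
\]
A finite $V$-valued measure $\mu$ on $\Omega$ defines the Young measure
$\delta_\mu:=(\delta_{\mu^a(x)},|\mu^s|,\delta_{P(x)})$, where
$P=\mathrm d\mu^s/\mathrm d|\mu^s|$. A sequence $(\mu_j)$ \textbf{generates}
$\nu$ if $\delta_{\mu_j}\wstar\nu$ in $\Ebf^*$.

For Lipschitz $h\colon V\to\R$ we introduce a signed measure on $\cl\Omega$ and
its Lebesgue density:
\begin{align*}
  \nu(h)&:=\dpr{h,\nu_x}\,\Lcal^d\res\Omega+\dpr{h^\#,\nu_x^\infty}\,\lambda_\nu,\\
  J_\nu h(x)&:=\dpr{h,\nu_x}+\lambda_\nu^a(x)\dpr{h^\#,\nu_x^\infty}.
\end{align*}
Thus $\delta_\mu(h)=h(\mu)$, and $J_\nu h(x)$ is the right-hand side
of~\eqref{eq:J}.

Let $\Hbf$ be the space of Lipschitz functions $g\colon V\to\R$ that belong to
$\Ebf$. Every Lipschitz function $G$ on $\cl\Bbl$ equals $Rg$ for some
$g\in\Hbf$, namely for $g(A)=(1+|A|)\,G(A/(1+|A|))$. So we may fix
$g_1=1+|\cdot|$ and $g_2,g_3,\ldots\in\Hbf$ such that the $Rg_i$ are dense in
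$C(\cl\Bbl)$. We record three facts.

\begin{itemize}
\item[(Y1)] The weak* topology on $\Ybf(\Omega;V)$ is metrizable. Indeed, $R$
identifies Young measures with positive measures on the compact metric space
$\cl\Omega\times\cl\Bbl$.
\item[(Y2)] We have $\nu_k\wstar\nu$ if and only if $\nu_k(g_i)\wstar\nu(g_i)$
in $\Mcal(\cl\Omega)$ for every $i$. Indeed, $g_1$ controls the mass, and the
products $\varphi(x)g_i(A)$ with $\varphi\in C(\cl\Omega)$ span a dense
subspace of $\Ebf$. In particular, by~\eqref{eq:lip}, if $(\mu_k)$ generates
$\nu$ and $\|\mu_k'-\mu_k\|\to0$, then $(\mu_k')$ generates $\nu$.
\item[(Y3)] For every Lipschitz $h$ there are $h_n\in\Hbf$ with
$h_n\downarrow h$ and $h_n^\infty\downarrow h^\#$ pointwise. Indeed, $Rh$,
extended by $h^\#$ to $\partial\Bbl$, is bounded and upper semicontinuous on
$\cl\Bbl$, hence a decreasing limit of Lipschitz functions.
\end{itemize}

\section{Regular and singular parts}\label{sc:parts}

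\subsection{Characterization without singular part}

We first treat Young measures with $\lambda_\nu^s=0$. No differential
constraint is imposed on the barycenter at this stage.

\begin{proposition}\label{prop:reg}
Let $\nu\in\Ybf(\Omega;V)$ with $\lambda_\nu^s=0$, so that
$[\nu]=w\in L^1(\Omega;V)$. Assume that for each $h\in\SQ$ we have
$h(w)\le J_\nu h$ almost everywhere. Then there are
$\phi_k\in W_0^{1,\infty}(\Omega;\R^d)$ such that $(w+\Ecal\phi_k)$ generates
$\nu$.
\end{proposition}

\begin{proof}
\step{Step~1: Averaging.}
Let $Q\subset\Omega$ be a cube and let $w_Q$ be the mean of $w$ on $Q$. For
$L$-Lipschitz $h$ set
\[
  \sigma_Q(h):=\fint_Q\dpr{h(\cdot+w_Q-w(x)),\nu_x}
  +\lambda_\nu^a(x)\dpr{h^\#,\nu_x^\infty}\dd x .
\]
The functional $\sigma_Q$ is monotone, it is linear on $\Hbf$, and
\begin{equation}\label{eq:sigma}
  \Bigl|\sigma_Q(h)-\fint_QJ_\nu h\dd x\Bigr|\le L\fint_Q|w-w_Q|\dd x .
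\end{equation}
Let $h\in\SQ$. At almost every $x$ the hypothesis holds for a countable dense
set of translates $h(\cdot+Z)$, and hence for all $Z\in V$, because $h$ is
Lipschitz. Taking $Z=w_Q-w(x)$ and averaging over $Q$, we obtain
\begin{equation}\label{eq:homJ}
  h(w_Q)\le\sigma_Q(h)\qquad\text{for all }h\in\SQ .
\end{equation}

\step{Step~2: Separation.}
Fix $k$ and let $G:=(g_1,\ldots,g_k)$. We claim that the point
$\sigma_Q(G)\in\R^k$ lies in the closure of
\[
  K:=\Bigl\{\fint_QG(w_Q+\Ecal\phi)\dd x\ :\
  \phi\in W_0^{1,\infty}(Q;\R^d)\Bigr\}.
\]
The set $K$ contains the midpoint of any two of its points: divide $Q$ into
$2^d$ congruent cubes, and place rescaled copies of one test map in half of
them and of the other test map in the rest. So $\cl K$ is convex. If
$\sigma_Q(G)\notin\cl K$, separation in $\R^k$ gives a linear combination $g$
of $g_1,\ldots,g_k$ with $\sigma_Q(g)<\hat g(w_Q)$. In particular $\hat g(w_Q)$
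is finite, so $\hat g\in\SQ$ by Lemma~\ref{lem:env}. But then~\eqref{eq:homJ}
yields $\hat g(w_Q)\le\sigma_Q(\hat g)\le\sigma_Q(g)$, a contradiction.

\step{Step~3: Assembling the cubes.}
Let $\mathcal Q_k$ be the family of cubes of the grid $k^{-1}\Z^d$ that are
contained in $\Omega$. For each $Q\in\mathcal Q_k$, Step~2 provides
$\phi_Q\in W_0^{1,\infty}(Q;\R^d)$ with
\[
  \Bigl|\fint_Qg_i(w_Q+\Ecal\phi_Q)\dd x-\sigma_Q(g_i)\Bigr|\le\frac1k
  \qquad\text{for }i\le k .
\]
Set $\phi_k:=\sum_{Q\in\mathcal Q_k}\phi_Q$. If $L_i$ is the Lipschitz constant
of $g_i$, then~\eqref{eq:sigma} gives, for $k\ge i$,
\[
  \sum_{Q\in\mathcal Q_k}\Bigl|\int_Qg_i(w+\Ecal\phi_k)-J_\nu g_i\dd x\Bigr|
  \le\frac{|\Omega|}{k}+2L_i\sum_{Q\in\mathcal Q_k}\int_Q|w-w_Q|\dd x .
\]
The right-hand side tends to zero as $k\to\infty$. The part of $\Omega$ not
covered by $\mathcal Q_k$ has vanishing measure, and $\phi_k=0$ there. The case
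$i=1$ now shows that $(w+\Ecal\phi_k)$ is bounded in $L^1$. Since each
$\varphi\in C(\cl\Omega)$ is uniformly continuous, it follows that
\[
  \int_\Omega\varphi\,g_i(w+\Ecal\phi_k)\dd x\to\int_\Omega\varphi\,J_\nu g_i\dd x
  \qquad\text{for every }i .
\]
As $\nu(g_i)=J_\nu g_i\,\Lcal^d\res\Omega$, we conclude by~(Y2).
\end{proof}

\subsection{Periodization of the singular part}

The following proposition takes the place of the structure theorem.

\begin{proposition}\label{prop:key}
Let $u\in\BD(\Omega)$. For $|E^su|$-almost every $x_0\in\Omega$, the matrix
$P:=\frac{\mathrm dE^su}{\mathrm d|E^su|}(x_0)$ satisfies~\eqref{eq:key}.
\end{proposition}

\begin{proof}
Let $x_0$ be a Lebesgue point of $\mathrm dE^su/\mathrm d|E^su|$ with respect
to $|E^su|$. Fix $A\in V$, $t>0$, $\eps>0$, and $h\in\SQ$ with Lipschitz
constant $L$. By approximating the indicator function of a small ball around
$x_0$ and normalizing, we find $\eta\in C_c^\infty(\Omega)$, $\eta\ge0$, such
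that the singular measure $\mu:=\eta|E^su|$ satisfies
\[
  \|\mu\|=t,\qquad\|\eta E^su-P\mu\|\le\eps .
\]
Let $v:=\eta u$, extended by zero to $\R^d$. Then $E^sv=\eta E^su$
by~\eqref{eq:product}, and $Ev(\R^d)=0$ because $v$ has compact support. Hence
\begin{equation}\label{eq:v}
  \|E^sv-P\mu\|\le\eps,\qquad
  \Bigl|\int_{\R^d}\Ecal v\dd x+tP\Bigr|\le\eps .
\end{equation}

On the torus $\T:=\R^d/\Z^d$ define
\[
  \psi_n(x):=n^{1-d}\sum_{z\in\Z^d}v\Bigl(\frac{x+z}{n}\Bigr),
\]
the sum being locally finite. Let $\pi_n\colon\R^d\to\T$ be the map
$y\mapsto ny\bmod\Z^d$. A change of variables shows that $E\psi_n$ is the
push-forward of $Ev$ under $\pi_n$, that is,
\[
  E\psi_n=S_n(\Ecal v)+(\pi_n)_\#E^sv,\qquad\text{where}\quad
  S_nF(x):=n^{-d}\sum_{z\in\Z^d}F\Bigl(\frac{x+z}{n}\Bigr).
\]
For every $F\in L^1(\R^d;V)$, the Riemann sums $S_nF$ converge in $L^1(\T;V)$
to the constant $\int_{\R^d}F\dd x$. Indeed, the convergence is uniform if $F$
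is continuous with compact support, and
$\|S_nF\|_{L^1(\T)}\le\|F\|_{L^1(\R^d)}$.

The positive measure $\mu_n:=(\pi_n)_\#\mu$ has mass $t$. It is singular, since
$\pi_n$ maps Lebesgue null sets to Lebesgue null sets. Push-forwards do not
increase the total variation, so~\eqref{eq:v} gives
\[
  \limsup_{n\to\infty}\|tP+E\psi_n-P\mu_n\|\le2\eps .
\]
By Lemma~\ref{lem:qc} and~\eqref{eq:lip},
\begin{align*}
  h(A+tP)&\le\limsup_{n\to\infty}\int_\T h(A+tP+E\psi_n)\\
  &\le\limsup_{n\to\infty}\int_\T h(A+P\mu_n)+2L\eps
  =h(A)+t\,h^\#(P)+2L\eps .
\end{align*}
Let $\eps\downarrow0$.
\end{proof}

\subsection{Jensen's inequality for the singular part}

We now show that~\eqref{eq:key} can replace membership in the wave cone in the
convexity theorem of Kirchheim \& Kristensen~\cite{KK}.

\begin{lemma}\label{lem:KK}
Let $q\colon V\to\R$ be Lipschitz, positively $1$-homogeneous and separately
convex. Let $P\in V$ satisfy
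\begin{equation}\label{eq:sub}
  q(A+P)\le q(A)+q(P)\qquad\text{for all }A\in V .
\end{equation}
Then there is a linear function $\ell\le q$ with $\ell(P)=q(P)$.
\end{lemma}

\begin{proof}
By homogeneity, \eqref{eq:sub} also holds with $tP$ in place of $P$ for every
$t\ge0$. Hence $t\mapsto q(A+tP)-tq(P)$ is nonincreasing on $[0,\infty)$. It is
bounded below by $-L|A|$, where $L$ is the Lipschitz constant of $q$. So we may
define
\[
  q_P(A):=\lim_{t\to\infty}\bigl(q(A+tP)-tq(P)\bigr)\le q(A).
\]
The function $q_P$ is again Lipschitz, positively $1$-homogeneous and
separately convex, and
\[
  q_P(A+sP)=q_P(A)+s\,q(P)\qquad\text{for all }A\in V,\ s\in\R .
\]
Moreover, if $q(A+sZ)=q(A)+sc$ for some $Z\in V$, $c\in\R$ and all $A,s$, then
$q_P$ satisfies the same identity.

For any function with the three properties assumed of $q$, each basis matrix
satisfies~\eqref{eq:sub}, by the first inequality in~\eqref{eq:slope}. We can
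therefore apply the operation $q\mapsto q_P$ first with $P$ and then with each
basis matrix in turn. The resulting function $\ell\le q$ vanishes at $0$ and is
affine with constant slope along each basis matrix, so it is linear. Its slope
along $P$ is $q(P)$.
\end{proof}

\begin{proposition}\label{prop:sing}
Let $\nu\in\Ybf(\Omega;V)$ with $[\nu]=Eu$ for some $u\in\BD(\Omega)$. Then,
for all $h\in\SQ$, $A\in V$ and all bounded Borel functions
$\kappa\colon\cl\Omega\to[0,\infty)$,
\[
  h\Bigl(A+\int_\Omega\kappa\dd E^su\Bigr)
  \le h(A)+\int_{\cl\Omega}\kappa(y)\dpr{h^\#,\nu_y^\infty}\dd\lambda_\nu^s(y).
\]
\end{proposition}

\begin{proof}
Put $b(y):=\dpr{\id,\nu_y^\infty}$, so that $E^su=b\,\lambda_\nu^s$ on
$\cl\Omega$. For $\lambda_\nu^s$-almost every $y$, either $b(y)=0$, or
$y\in\Omega$ and $b(y)$ is a positive multiple of a matrix $P$ as in
Proposition~\ref{prop:key}. In both cases $b(y)$ satisfies~\eqref{eq:key}.
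Replacing $A$ by $tA$ in~\eqref{eq:key}, dividing by $t$ and letting
$t\to\infty$, we see that~\eqref{eq:sub} holds for $q=h^\#$ and $P=b(y)$. The
function $h^\#$ is separately convex, being an upper limit of separately convex
functions. With $\ell$ from Lemma~\ref{lem:KK} we get
\begin{equation}\label{eq:singJ}
  h^\#(b(y))=\ell(b(y))=\dpr{\ell,\nu_y^\infty}\le\dpr{h^\#,\nu_y^\infty}.
\end{equation}

Next consider (compare the convex deficiency integrand in~\cite{KRa})
\[
  p(Z):=\sup_{A'\in V,\ t>0}\frac{h(A'+tZ)-h(A')}{t},\qquad Z\in V .
\]
This function is finite, since $h$ is Lipschitz. It is positively
$1$-homogeneous and subadditive, hence convex. By~\eqref{eq:key},
$p(b(y))\le h^\#(b(y))$. The classical Jensen inequality now gives
\[
  h\Bigl(A+\int\kappa b\dd\lambda_\nu^s\Bigr)-h(A)
  \le p\Bigl(\int\kappa b\dd\lambda_\nu^s\Bigr)
  \le\int\kappa\,p(b)\dd\lambda_\nu^s
  \le\int\kappa\,h^\#(b)\dd\lambda_\nu^s ,
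\]
and~\eqref{eq:singJ} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sc:proof}

\begin{proof}[Proof of \textup{(i)}]
Let $(Eu_j)$ generate $\nu$. Then $\sup_j\|Eu_j\|<\infty$, so by the
compactness theorem we may assume that $u_j\to u$ in $L^1$ for some
$u\in\BD(\Omega)$. Since $Eu_j\wstar[\nu]$ in $\Mcal(\cl\Omega;V)$, we have
$[\nu]\res\Omega=Eu$.

\step{Step~1: An inequality on balls.}
Let $h\in\SQ$ have Lipschitz constant $L$, and let $g\in\Hbf$ with $g\ge h$.
Fix $A\in V$, an open ball $D\subset\Omega$ and
$\eta\in C_c^\infty(D;[0,1])$. Apply~\eqref{eq:qc} to $\psi_j:=\eta(u_j-u)$,
for which
\[
  E\psi_j=\eta(Eu_j-A)-\eta(Eu-A)+(u_j-u)\odot\nabla\eta .
\]
The last term tends to zero in $L^1$. By~\eqref{eq:lip} and $h\le g$,
\[
  h(A)|D|\le\int_Dg\bigl(A+\eta(Eu_j-A)\bigr)+L\,|Eu-A|(D)+o(1).
\]
The integral equals $g(A)|D|+\ddpr{f,\delta_{Eu_j}}$, where
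\[
  f(x,Z):=g\bigl(A+\eta(x)(Z-A)\bigr)-g(A).
\]
This integrand lies in $\Ebf$, with $f^\infty(x,Z)=\eta(x)g^\infty(Z)$. Let
$j\to\infty$, and then let $\eta$ tend pointwise to the indicator function of
$D$. By dominated convergence,
\begin{equation}\label{eq:ball}
  h(A)|D|\le\nu(g)(D)+L\,|Eu-A|(D).
\end{equation}

\step{Step~2: Differentiation.}
At almost every $x\in\Omega$ we have, as $r\downarrow0$,
\[
  \frac{|Eu-\Ecal u(x)|(B_r(x))}{|B_r(x)|}\to0,\qquad
  \frac{\nu(g_i)(B_r(x))}{|B_r(x)|}\to J_\nu g_i(x)<\infty
  \quad\text{for all }i .
\]
Fix such an $x$. Since $|g-g_i|\le\|Rg-Rg_i\|_\infty\,g_1$, the second limit
holds for every $g\in\Hbf$. So~\eqref{eq:ball} with $A=\Ecal u(x)$ and
$D=B_r(x)$ gives $h(\Ecal u(x))\le J_\nu g(x)$ whenever $h\in\SQ$, $g\in\Hbf$
and $g\ge h$. By~(Y3) and monotone convergence,
$h(\Ecal u(x))\le J_\nu h(x)$. This is~\eqref{eq:J}, because $\Ecal u$ is the
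Lebesgue density of $[\nu]$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
For $x\in\Omega$, $y\in\cl\Omega$ and a finite measure $\mu$ on $\cl\Omega$ let
\[
  \kappa_\eps(x,y):=\frac{\rho_\eps(x-y)}{\int_\Omega\rho_\eps(z-y)\dd z},
  \qquad
  T_\eps\mu(x):=\int_{\cl\Omega}\kappa_\eps(x,y)\dd\mu(y).
\]
The denominator is positive and continuous on $\cl\Omega$, and
$\kappa_\eps(\cdot,y)$ is a probability density on $\Omega\cap B_\eps(y)$.
Hence $\|T_\eps\mu\|\le\|\mu\|$, and $T_\eps\mu\wstar\mu$ in $\Mcal(\cl\Omega)$
as $\eps\downarrow0$. If $\mu$ has compact support in $\Omega$, then
$T_\eps\mu=\rho_\eps*\mu$ for small $\eps$.

\step{Step~1: Mollifying the singular part of $\nu$.}
For $x\in\Omega$ define a positive measure on $\partial\Bbl$ by
\[
  m_x:=\lambda_\nu^a(x)\,\nu_x^\infty
  +\int_{\cl\Omega}\kappa_\eps(x,y)\,\nu_y^\infty\dd\lambda_\nu^s(y).
\]
Let $\nu^\eps$ be the Young measure with oscillation measures $\nu_x$,
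concentration measure $m_x(\partial\Bbl)\,\Lcal^d\res\Omega$, and
concentration directions $m_x/m_x(\partial\Bbl)$ (arbitrary where $m_x=0$). It
has no singular part, and for every Lipschitz $h$,
\begin{equation}\label{eq:nueps}
  J_{\nu^\eps}h=J_\nu h+T_\eps\bigl(\dpr{h^\#,\nu_y^\infty}\,\lambda_\nu^s\bigr).
\end{equation}
By~(Y2), $\nu^\eps\wstar\nu$ as $\eps\downarrow0$. Taking linear $h$
in~\eqref{eq:nueps} shows that the barycenter of $\nu^\eps$ is
\[
  w_\eps:=\Ecal u+T_\eps E^su .
\]
Let $h\in\SQ$. Apply Proposition~\ref{prop:sing} with $A=\Ecal u(x)$ and
$\kappa=\kappa_\eps(x,\cdot)$, and then the hypothesis
$h(\Ecal u(x))\le J_\nu h(x)$. In view of~\eqref{eq:nueps} this gives
\[
  h(w_\eps(x))\le J_{\nu^\eps}h(x)\qquad\text{for almost every }x\in\Omega .
\]
Thus Proposition~\ref{prop:reg} applies to $\nu^\eps$.

\step{Step~2: The barycenter is almost a symmetric derivative.}
Let $\eta\in C_c^\infty(\Omega;[0,1])$ and $v:=\eta u$. For small $\eps$, the
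map $u_\eps:=u-v+\rho_\eps*v$ belongs to $\BD(\Omega)$, and
by~\eqref{eq:product},
\[
  Eu_\eps-w_\eps=(\rho_\eps*\Ecal v-\Ecal v)
  +(1-\eta)E^su-T_\eps\bigl((1-\eta)E^su\bigr).
\]
Consequently,
\[
  \limsup_{\eps\downarrow0}\|Eu_\eps-w_\eps\|\le2\int_\Omega(1-\eta)\dd|E^su| ,
\]
and the right-hand side can be made arbitrarily small by the choice of $\eta$.
So there are $\eps_k\to0$ and $u_k\in\BD(\Omega)$ with
$\|Eu_k-w_{\eps_k}\|\to0$.

\step{Step~3: Conclusion.}
Fix a metric as in~(Y1). By Step~1 and Proposition~\ref{prop:reg}, there is
$\phi_k\in W_0^{1,\infty}(\Omega;\R^d)$ such that the Young measure associated
with $w_{\eps_k}+\Ecal\phi_k$ lies within distance $1/k$ of $\nu^{\eps_k}$.
Since $\nu^{\eps_k}\wstar\nu$, the sequence $(w_{\eps_k}+\Ecal\phi_k)$
generates $\nu$. By Step~2 and~(Y2), so does $(E(u_k+\phi_k))$. Hence
$\nu\in\BDY(\Omega)$.
\end{proof}

\begin{remark}\label{rem:boundary}
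The barycenter conditions in~(i) and~(ii) cannot be interchanged. Let
$\Omega=(0,1)^d$ with $d\ge2$, let $F:=\cl\Omega\cap\{x_1=0\}$, and for $i=1,2$
let
\[
  \nu^{(i)}:=\bigl(\delta_0,\ \mathcal H^{d-1}\res F,\ \delta_{e_i\otimes e_i}\bigr).
\]
Both Young measures satisfy~\eqref{eq:J} and $[\nu^{(i)}]\res\Omega=0$. The
symmetric derivatives of $u_j(x):=\min\{jx_1,1\}e_1$ generate $\nu^{(1)}$. So
the barycenter of a BD-Young measure can charge $\partial\Omega$.

On the other hand, $\nu^{(2)}\notin\BDY(\Omega)$. Suppose that $(Eu_j)$
generates it. As in the proof of~(i), we may assume that $u_j\to u$ in $L^1$
with $Eu=0$, and after subtracting $u$ that $u=0$. For
$\varphi=\varphi(x_2,\ldots,x_d)\in C_c^\infty((0,1)^{d-1})$ we then have
\[
  \int_\Omega\varphi\dd(Eu_j)_{22}
  =-\int_\Omega\partial_2\varphi\;u_j\cdot e_2\dd x\to0 ,
\]
whereas the limit should be $\int_F\varphi\dd\mathcal H^{d-1}$.
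\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} applies without change to
$\mathrm{BV}(\Omega;\R^m)$, with $Du$, $\otimes$ and $\R^{m\times d}$ in place
of $Eu$, $\odot$ and $V$. It therefore also gives the characterization of
BV-Young measures~\cite{KRi,KK} without Alberti's theorem.
\end{remark}

\end{document}
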